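\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TO}{\mathcal{T}_{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lc}{\left\lceil}
\newcommand{\rc}{\right\rceil}
\newcommand{\lf}{\left\lfloor}
\newcommand{\rf}{\right\rfloor}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{theorem}[pro]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\begin{document}

\title[Curves with automorphisms and interpolation]
{Equivariant deformations of curves:\\ the tangent space by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kontogeorgis's formula and bounds for the dimension
of the tangent space to the deformation functor of a curve with a finite group
action. The local cohomology is computed by counting valuations, and the
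valuations that occur are found from one interpolation identity. The argument
works in every positive characteristic. It also gives the exact dimension for
elementary abelian wild inertia with any number of jumps, and for
Lehr--Matignon curves when $p\geq5$.
\end{abstract}

\maketitle

This paper is about the first order deformations of a curve $X$ together with a
finite group of automorphisms, over an algebraically closed field $k$ of
characteristic $p>0$. By the work of J.~Bertin and A.~M\'ezard \cite{BM}, their
dimension is the sum of a Riemann--Roch term and the dimensions of the groups
$H^1(G,\TO)$, where $G$ is the stabilizer of a ramified point and
$\TO=k[[t]]\frac{d}{dt}$. The difficulty lies in these local groups. They were
computed in \cite{BM} for $G$ of order $p$, and by G.~Cornelissen and F.~Kato
\cite{CK} for ordinary curves.

A.~Kontogeorgis \cite{K} treated arbitrary curves, for $p\geq5$. His main
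result has two parts. The first is exact: if $G\cong(\Z/p\Z)^s$ has a single
ramification jump $n$, then for every integer $a$
\begin{equation}\label{main}
\dim_k H^1(G,t^ak[[t]])=\sum_{i=0}^{s-1}
\left(\lf\frac{(n+1)(p-1)+a_i}{p}\rf-\lc\frac{a_i}{p}\rc\right),
\qquad a_i=\lc\frac{a}{p^i}\rc .
\end{equation}
This determines $H^1(G,\TO)$, also when $G$ is extended by a tame cyclic group
\cite[Prop.~2.8 and \S3.1, Example~4]{K}. The second part bounds
$\dim_kH^1(G,\TO)$ from both sides for any ramification filtration, in terms of
sums of the form (\ref{main}) \cite[Props.~2.9, 2.10]{K}. The proof there
starts from Artin--Schreier normal forms and explicit $1$- and $2$-cocycles for
$\Z/p\Z$. It passes to larger groups by an induction that rests on the
vanishing of a transgression map, and it handles the tame part by a separate
matrix computation.

We prove both parts, for all $p$, in Propositions \ref{one-jump} and
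\ref{bounds}. Our proof of (\ref{main}) treats the whole group at once, and
needs no normal form, no second cohomology and no prior knowledge of the case
$\Z/p\Z$. The cocycles $\sigma\mapsto\sigma t^r-t^r$ give a basis, where $r$
runs through an evident set of exponents. To see that nothing is missing, we
take a divided difference of a power series at $p^i+1$ conjugates of $t$ and
read off its valuation. The tame part only selects the exponents divisible by
its order.

The closest earlier argument is that of J.~Garnek \cite[Lemma~4.6]{Ga}. For
$G=\Z/p\Z$ he describes $H^1$ as a cokernel by means of the normal basis
theorem, and finds the monomial basis. Lemma \ref{count} below starts in the
same way. Computing $H^1$ from suitable elements of each valuation goes back to
S.~Sen \cite{Sen}, for cyclic groups. The step we add is Lemma \ref{interp}. The
identity behind it is Euler's, and its use of a derivative of $p$-power order is
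akin to an argument of J.~Ax \cite{Ax}. A different, global approach goes
through the Galois module of quadratic differentials. It was carried out by
S.~Karanikolopoulos \cite{Ka} for cyclic groups and certain elementary abelian
covers of the line, and by B.~K\"ock and Kontogeorgis \cite{KK} for cyclic and
for weakly ramified actions of $p$-groups.

Section \ref{prelim} recalls the standard facts that we use. Section
\ref{local} contains the local computation. It ends with a further consequence
of Lemma \ref{interp}, which we have not found in the literature: a bound in
terms of upper jumps that is exact for all elementary abelian groups. In section
\ref{global} we add the global term and work out examples. Statements of
\cite{K} and \cite{Ga} are cited by their numbers in the arXiv versions.

\section{Deformations and Ramification}\label{prelim}

Let $X$ be a connected smooth projective curve over $k$, let $\Gamma$ be a
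finite group of automorphisms of $X$, and let $\pi:X\rightarrow Y=X/\Gamma$ be
the quotient map. Choose one point $P$ above each branch point, and write $G(P)$
for its stabilizer. As in \cite{K}, we start from the following result
\cite[\S3]{BM}.

\begin{theorem}[Bertin--M\'ezard]\label{BMthm}
The tangent space to the deformation functor of $(X,\Gamma)$ is the equivariant
cohomology group $H^1(X,\Gamma,\T_X)$, and there is an exact sequence
\[
0\rightarrow H^1(Y,\pi_*^\Gamma\T_X)\rightarrow H^1(X,\Gamma,\T_X)\rightarrow
\bigoplus_P H^1(G(P),\widehat{\T}_{X,P})\rightarrow 0 .
\]
\end{theorem}

\subsection{Ramification groups}
Put $\cO=k[[t]]$ and $L=k((t))$, with valuation $v$. Let $G$ be a finite group
of $k$-automorphisms of $\cO$, and let
\[
G_m=\{\sigma\in G: v(\sigma t-t)\geq m+1\}.
\]
A \emph{jump} is an integer $n\geq1$ with $G_n\neq G_{n+1}$. We use the
following facts from \cite[IV, \S\S1--2]{Se}.

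The $G_m$ are normal in $G$, and $G_m/G_{m+1}$ is an elementary abelian
$p$-group for $m\geq1$. The character $\theta(\sigma)=\sigma t/t \bmod t$
identifies $G/G_1$ with a cyclic subgroup of $k^*$. Throughout we write
\[
|G_1|=p^s,\qquad [G:G_1]=e,\qquad p\nmid e .
\]
The fixed field of a subgroup $N$ is $k((z))$ with $v(z)=|N|$. If $N$ is normal
and $\sigma\notin N$, then \cite[IV, Prop.~3]{Se}
\begin{equation}\label{quot}
v(\sigma z-z)=\sum_{\tau\in N}v(\sigma\tau t-t).
\end{equation}
In particular, if $n$ is a jump, then $G_n/G_{n+1}$ acts on the fixed field of
$G_{n+1}$ with the single jump $n$.

\subsection{The tangent module as a fractional ideal}
The group $G$ acts on $\TO=\cO\frac{d}{dt}$ by conjugation. Let $L^G=k((z))$.
The derivation $\frac{d}{dz}$ of $L$ commutes with $G$, and $dz/dt$ generates
the different. By Hilbert's formula \cite[IV, Prop.~4]{Se},
\begin{equation}\label{diff}
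\TO=t^d\cO\,\frac{d}{dz}\cong t^d\cO \ \mbox{ as $G$-modules},\qquad
d=v\left(\frac{dz}{dt}\right)=\sum_{m\geq0}(|G_m|-1).
\end{equation}
It is therefore enough to study fractional ideals.

\section{Computing $H^1(G,A)$}\label{local}

Fix an integer $a$ and put $A=t^a\cO$. Call an integer $r$ \emph{admissible} if
$r<a$, $p^s\nmid r$, and there is an $x\in L$ with
\[
v(x)=r,\qquad \sigma x-x\in A \ \mbox{ for all }\sigma\in G_1 .
\]

\begin{lemma}\label{count}
The dimension of $H^1(G,A)$ is the number of admissible integers divisible by
$e$.
\end{lemma}

\begin{proof}
Let $W=\{x\in L:\sigma x-x\in A\mbox{ for all }\sigma\in G\}$. The normal basis
theorem gives $H^1(G,L)=0$. So sending $x$ to the cocycle
$\sigma\mapsto\sigma x-x$ defines an isomorphism
\[
W/(L^G+A)\cong H^1(G,A).
\]
Let $S$ be the set of $r<a$ that are valuations of elements of $W$ and are not
divisible by $|G|$. For $r\in S$ choose $x_r\in W$ of valuation $r$. A
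nontrivial linear combination of the $x_r$ has its valuation in $S$, so it does
not lie in $L^G+A$. The leading term of any $x\in W\setminus A$ can be cancelled
by a scalar multiple of some $x_r$ or by an element of $L^G$, and finitely many
such steps bring $x$ into $A$. Hence the $x_r$ give a basis of $H^1(G,A)$.

It remains to identify $S$. If $x\in W$ has valuation $r<a$, then $x$ and
$\sigma x$ have the same leading term, so $\theta^r=1$ and $e\mid r$. Conversely,
let $e\mid r$ and let $x$ be as in the definition of admissibility. The sum
$\sum\gamma x$, over representatives $\gamma$ of $G/G_1$, lies in $W$, and its
leading term is $e$ times that of $x$. Finally, a multiple of $e$ is divisible
by $|G|$ exactly when it is divisible by $p^s$.
\end{proof}

The next lemma shows that an element cannot be too close to all its conjugates.

\begin{lemma}\label{interp}
Let $x\in L$ have valuation $r=qj$, where $q=p^i<p^s$ and $p\nmid j$. Let
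$\sigma_0,\ldots,\sigma_q$ be distinct elements of $G_1$, and put
$t_\ell=\sigma_\ell t$. Then for some $\ell$
\[
v(\sigma_\ell x-x)\leq r-q+\sum_{m\neq\ell}v(t_\ell-t_m).
\]
\end{lemma}

\begin{proof}
Multiplying $x$ by a nonzero element of $L^{G_1}$ shifts both sides by the same
multiple of $p^s$ and does not change $q$. So we may assume $r>0$, and then
$r\geq q$. Put $\Delta_\ell=\prod_{m\neq\ell}(t_\ell-t_m)$. Comparing
coefficients of $T^\kappa$ in the partial fraction expansion
\[
\frac{T^q}{\prod_\ell(1-t_\ell T)}=\sum_{\ell}\frac{1}{\Delta_\ell\,(1-t_\ell T)}
\]
gives Euler's identity $\sum_\ell t_\ell^\kappa/\Delta_\ell=h_{\kappa-q}$ for
$\kappa\geq0$. Here $h_{\kappa-q}$ is the sum of the $\binom{\kappa}{q}$
monomials of degree $\kappa-q$ in $t_0,\ldots,t_q$, and is zero for $\kappa<q$.
In particular $\sum_\ell1/\Delta_\ell=0$. Write
$x=\sum_{\kappa\geq r}c_\kappa t^\kappa$. Since $t_\ell\equiv t\bmod t^2$, we get
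\[
\sum_{\ell}\frac{\sigma_\ell x-x}{\Delta_\ell}
=\sum_{\kappa\geq r}c_\kappa h_{\kappa-q}
\equiv c_r\binom{r}{q}t^{r-q} \pmod{t^{r-q+1}} .
\]
Now $(1+T)^r=(1+T^q)^j$ in $k[T]$, so $\binom{r}{q}=j\neq0$ in $k$. The sum on
the left thus has valuation $r-q$, and one of its terms has valuation at most
$r-q$.
\end{proof}

For real numbers $c$ and $w>0$ define
\[
\nu_e(c,w)=\#\{j\in\Z:\ c-w\leq j<c,\ \ e\mid j,\ \ p\nmid j\}.
\]
Subtracting the number of multiples of $ep$ from the number of multiples of $e$
gives
\[
\nu_e(c,w)=\lc\frac{c}{e}\rc-\lc\frac{c-w}{e}\rc
-\lc\frac{c}{ep}\rc+\lc\frac{c-w}{ep}\rc .
\]
For an integer $n\geq1$ we have $\nu_e(c,n)=\nu_e(\lceil c\rceil,n)$. If $c$ is
an integer too, then
\begin{equation}\label{floor}
\nu_1(c,n)=n+\lc\frac{c-n}{p}\rc-\lc\frac{c}{p}\rc
=\lf\frac{(n+1)(p-1)+c}{p}\rf-\lc\frac{c}{p}\rc .
\end{equation}

\begin{pro}\label{one-jump}
Suppose that $G_1=\cdots=G_n>G_{n+1}=\{1\}$. Then
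\[
\dim_kH^1(G,t^a\cO)=\sum_{i=0}^{s-1}\nu_e\left(\frac{a}{p^i},n\right),
\]
and $a=d=ep^s-1+n(p^s-1)$ gives the dimension of $H^1(G,\TO)$. If $G=G_1$, this
is formula \emph{(\ref{main})}, and a basis is given by the cocycles
$\sigma\mapsto\sigma t^r-t^r$ with
\[
r=p^ij,\qquad 0\leq i<s,\qquad p\nmid j,\qquad r<a\leq r+p^in .
\]
\end{pro}

\begin{proof}
Let $r=qj<a$, where $q=p^i<p^s$ and $p\nmid j$. For $\sigma\in G_1$ we have
$\sigma t/t\in1+t^n\cO$, hence
\begin{equation}\label{frob}
\sigma t^r/t^r=(\sigma t/t)^{qj}\in1+t^{qn}\cO .
\end{equation}
So if $a\leq r+qn$, then $x=t^r$ shows that $r$ is admissible. Conversely,
suppose that $r$ is admissible, and apply Lemma \ref{interp} to any $q+1$
distinct elements of $G_1$. All the $v(t_\ell-t_m)$ equal $n+1$, so
\[
a\leq r-q+q(n+1)=r+qn .
\]
Thus $r$ is admissible if and only if $a/q-n\leq j<a/q$. Since $e\mid r$ is
equivalent to $e\mid j$, Lemma \ref{count} gives the dimension, and its proof
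gives the basis. The other assertions follow from (\ref{diff}) and
(\ref{floor}).
\end{proof}

We turn to an arbitrary filtration with $G_1\neq\{1\}$. Let
$n_1>\cdots>n_f$ be the jumps. Put $R_0=\{1\}$, and for $1\leq\lambda\leq f$ put
\[
R_\lambda=G_{n_\lambda},\qquad Q_\lambda=R_\lambda/R_{\lambda-1},\qquad
|Q_\lambda|=q_\lambda=p^{s_\lambda},\qquad
\cH_\lambda=H^1(Q_\lambda,\TO^{R_{\lambda-1}}).
\]
The group $G$ acts on $\cH_\lambda$ by conjugation, and $R_\lambda$ acts
trivially. Define integers $\mu_\lambda$ and $c_\lambda$ by
\[
\mu_0=0,\qquad c_\lambda=\mu_{\lambda-1}-n_\lambda-1,\qquad
\mu_\lambda=n_\lambda+1+\lc c_\lambda/q_\lambda\rc .
\]

\begin{pro}\label{bounds}
We have
\begin{equation}\label{chain}
\dim_k\cH_f^{\,G}\leq\dim_kH^1(G,\TO)\leq\sum_{\lambda=1}^f\dim_k\cH_\lambda^{\,G}
\leq\sum_{\lambda=1}^f\dim_k\cH_\lambda ,
\end{equation}
where
\begin{equation}\label{pieces}
\dim_k\cH_\lambda=\sum_{i=0}^{s_\lambda-1}
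\nu_1\left(\frac{c_\lambda}{p^i},n_\lambda\right).
\end{equation}
The first inequality is an equality when $f=1$.
\end{pro}

For $G=G_1$ we have $\cH_f^{\,G}=\cH_f$, and by (\ref{floor}) these are
Propositions 2.9 and 2.10 of \cite{K}. The inequalities come from inflation and
restriction, as they do there.

\begin{proof}
Let $L^{R_\lambda}=k((z_\lambda))$, with $z_0=t$. We show by induction that
$\TO^{R_\lambda}=z_\lambda^{\mu_\lambda}k[[z_\lambda]]\frac{d}{dz_\lambda}$. This
is clear for $\lambda=0$. The group $Q_\lambda$ acts on $k[[z_{\lambda-1}]]$ with
the single jump $n_\lambda$. By (\ref{diff}), $dz_\lambda/dz_{\lambda-1}$ has
order $(n_\lambda+1)(q_\lambda-1)$ in $z_{\lambda-1}$. The induction hypothesis
can therefore be written
\[
\TO^{R_{\lambda-1}}=z_{\lambda-1}^{c_\lambda}k[[z_{\lambda-1}]]\cdot
z_\lambda^{n_\lambda+1}\frac{d}{dz_\lambda},
\]
and the last factor is $Q_\lambda$-invariant. Taking invariants completes the
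induction, and Proposition \ref{one-jump} with $a=c_\lambda$ gives
(\ref{pieces}).

Put $\delta_\lambda=\dim_kH^1(G/R_\lambda,\TO^{R_\lambda})$. The
inflation--restriction sequence
\[
0\rightarrow H^1(G/R_\lambda,\TO^{R_\lambda})\rightarrow
H^1(G/R_{\lambda-1},\TO^{R_{\lambda-1}})\rightarrow\cH_\lambda^{\,G}
\]
gives $\delta_\lambda\leq\delta_{\lambda-1}\leq\delta_\lambda+\dim_k\cH_\lambda^{\,G}$.
Since $G/R_f$ has order prime to $p$, we have $\delta_f=0$ and
$\delta_{f-1}=\dim_k\cH_f^{\,G}$. As $\delta_0=\dim_kH^1(G,\TO)$, the
proposition follows.
\end{proof}

\begin{rem}
It is further asserted in \cite[Prop.~2.12]{K} that for $G=G_1$ the middle
inequality of (\ref{chain}) is an equality when all $Q_\lambda$ are cyclic. We do
not claim this, because it fails for $G=\Z/p^2\Z$ with $n_2\geq2$. Indeed,
identify $H^2$ of a cyclic group with invariants modulo norms. The inflation
$H^2(Q_2,\TO^{R_1})\rightarrow H^2(G,\TO)$ is then induced by multiplication by
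$p$, so it is zero. Hence the transgression
$\cH_1^{\,G}\rightarrow H^2(Q_2,\TO^{R_1})$ is onto. Its target has the same
dimension as $\cH_2$ \cite[Prop.~4.1.1]{BM}, and this is positive by
(\ref{pieces}).
\end{rem}

\subsection{Several jumps at once}
The local results of \cite{K} described in the introduction are now proved. We
can get more from Lemma \ref{interp} by choosing the conjugates $t_\ell$ as far
apart as possible.

Refine the ramification filtration to a chain
$G_1=H_0>H_1>\cdots>H_s=\{1\}$ with all indices equal to $p$. On
$H_i\setminus H_{i+1}$ the function $v(\sigma t-t)$ has a constant value
$b_i+1$, and $b_0\leq\cdots\leq b_{s-1}$. The numbers
\[
u_i=b_0+\frac{b_1-b_0}{p}+\cdots+\frac{b_i-b_{i-1}}{p^i},\qquad 0\leq i<s,
\]
are the upper jumps of $L/L^{G_1}$, counted with multiplicity.

\begin{pro}\label{upper}
For every $G$ and every integer $a$,
\[
\sum_{i=0}^{s-1}\nu_e\left(\frac{a}{p^i},u_0\right)\leq\dim_kH^1(G,t^a\cO)\leq
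\sum_{i=0}^{s-1}\nu_e\left(\frac{a}{p^i},u_i\right).
\]
If $G_1$ is elementary abelian, the second inequality is an equality.
\end{pro}

\begin{proof}
Let $r=qj<a$, where $q=p^i<p^s$ and $p\nmid j$. Formula (\ref{frob}) holds with
$n=u_0$, so $r$ is admissible if $a\leq r+qu_0$. By Lemma \ref{count} this gives
the lower bound.

Let $\Sigma$ be any set of representatives for the $q-1$ nontrivial left cosets
of $H_i$ in $G_1$. For $m<i$, exactly $p^{i-m}-p^{i-m-1}$ of its elements lie in
$H_m\setminus H_{m+1}$. Hence
\begin{equation}\label{sum}
b_i+1+\sum_{\rho\in\Sigma}v(\rho t-t)
=q+b_i+\sum_{m<i}(p^{i-m}-p^{i-m-1})b_m=q+qu_i .
\end{equation}
Choose $\sigma_0,\ldots,\sigma_q$ in distinct left cosets of $H_{i+1}$, so that
every left coset of $H_i$ contains one of them. For fixed $\ell$, the elements
$\sigma_\ell^{-1}\sigma_m$ with $m\neq\ell$ consist of a set $\Sigma$ and one more
element, which lies outside $H_{i+1}$. Since
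$v(t_\ell-t_m)=v(\sigma_\ell^{-1}\sigma_mt-t)$, formula (\ref{sum}) gives
$\sum_{m\neq\ell}v(t_\ell-t_m)\leq q+qu_i$. By Lemma \ref{interp}, an admissible
$r$ satisfies $a\leq r+qu_i$. This proves the upper bound.

If $G_1$ is elementary abelian, write $G_1=N\times H_i$ and $L^N=k((z))$, so that
$v(z)=q$. For $1\neq\sigma\in H_i$, the elements $\sigma\tau$ with
$1\neq\tau\in N$ form a set $\Sigma$. Formula (\ref{quot}) for the group $G_1$,
together with (\ref{sum}), gives $v(\sigma z-z)\geq q+qu_i$. As $N$ fixes $z$,
we obtain $v(\sigma z^j-z^j)\geq r+qu_i$ for all $\sigma\in G_1$. So $x=z^j$ shows
that $r$ is admissible whenever $a\leq r+qu_i$.
\end{proof}

\section{The Global Dimension}\label{global}

We return to the pair $(X,\Gamma)$. Let $g_Y$ be the genus of $Y$, and let $d_P$
be the exponent (\ref{diff}) of the different at $P$.

\begin{pro}\label{total}
The tangent space to the deformation functor of $(X,\Gamma)$ has dimension
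\[
3g_Y-3+\dim_kH^0(X,\T_X)^\Gamma+\sum_P\left(\lc\frac{d_P}{|G(P)|}\rc+
\dim_kH^1(G(P),t^{d_P}\cO)\right).
\]
The term $H^0(X,\T_X)^\Gamma$ vanishes if $X$ has genus at least $2$.
\end{pro}

\begin{proof}
A $\Gamma$-invariant rational vector field on $X$ is the lift of one on $Y$. By
(\ref{diff}), the lift is regular at $P$ if and only if the field on $Y$ vanishes
at $\pi(P)$ to order at least $d_P/|G(P)|$. Therefore
\[
\pi_*^\Gamma\T_X=\T_Y(-B),\qquad B=\sum_P\lc\frac{d_P}{|G(P)|}\rc\pi(P).
\]
This sheaf has Euler characteristic $3-3g_Y-\deg B$, and its space of global
sections is $H^0(X,\T_X)^\Gamma$. Now apply Theorem \ref{BMthm} and (\ref{diff}).
\end{proof}

Propositions \ref{one-jump}, \ref{bounds} and \ref{upper} evaluate or bound the
local terms. In particular the dimension is known exactly whenever all wild
inertia groups are elementary abelian.

\subsection{Examples}
In the examples we assume $p\geq5$.

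\medskip\noindent
{\bf 1. Lehr--Matignon curves.}
For $m\geq1$ let $X$ be the curve
\[
y^p-y=x^{1+p^m}+\sum_{i=0}^{m-1}\alpha_ix^{1+p^i}.
\]
By \cite{LM}, it carries a group $G$ of order $p^{2m+1}$, which is an extension
of a group of translations of $x$ by the Artin--Schreier group $\Z/p\Z$. The only
ramified point is the one at infinity, and it is fixed by $G$. The
Artin--Schreier group has jump $p^m+1$ and the translations have jump $1$, so
(\ref{quot}) gives
\[
G=G_1>G_2=\cdots=G_{p^m+1}>\{1\},\qquad |G_2|=p .
\]
Thus $d=2p^{2m+1}+p^{m+1}-p^m-2$, $u_i=1$ for $i<2m$, and $u_{2m}=1+p^{-m}$. We
apply Proposition \ref{upper} with $a=d$.

We have $2p+p^{-m}<d/p^{2m}<2p+1$. So for every $i\leq2m$, including $i=2m$, the
only integer in $[d/p^i-u_i,\,d/p^i)$ is $j_i=\lceil d/p^i\rceil-1$, and the two
bounds coincide. Modulo $p$,
\[
j_0\equiv-3,\qquad j_i\equiv-1\ \ (0<i<m),\qquad j_m\equiv-2,\qquad
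j_i\equiv0\ \ (m<i\leq2m).
\]
Hence $\dim_kH^1(G,\TO)=m+1$. In \cite[\S3.1, Example~3]{K} this dimension is
placed between $m+1$ and $m+2+p^{m-1}$ when all $\alpha_i$ vanish, and its exact
value is left open. Since $g_Y=0$ and $\lceil d/|G|\rceil=3$, Proposition
\ref{total} gives
\[
\dim_kH^1(X,G,\T_X)=m+1 .
\]

\medskip\noindent
{\bf 2. The Fermat curve of degree $p+1$.}
Let $\Gamma$ be its full automorphism group. As recalled in
\cite[\S3.1, Example~1]{K}, the quotient is a line with one tame and one wild
branch point. At the wild point $e=p^2-1$, and $G_1$ has the filtration of our
first example with $m=1$. Now
\[
d=(e+1)p^3+p^2-p-2 ,
\]
which differs from the previous value of $d$ by a multiple of $|G_1|$. The
admissible integers shift by the same amount, so they are $d-1$ and $d+2-p$.
Since $d\equiv-1\bmod e$, neither is divisible by $e$, and the local term
vanishes. Proposition \ref{total} gives the dimension $-3+1+2=0$, in agreement
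with \cite[Prop.~3.2]{K}.

\medskip\noindent
{\bf Comparison with the ordinary case.}
Suppose that $G_1\neq\{1\}$ and $G_2=\{1\}$, as at the wild points of an ordinary
curve. Then $d=(e+1)p^s-2$, and $e\mid p^s-1$ by \cite[IV, Prop.~9]{Se}. In
Proposition \ref{one-jump} each interval contains one integer, namely
\[
j_0=(e+1)p^s-3,\qquad j_i=(e+1)p^{s-i}-1\quad(0<i<s).
\]
None of these is divisible by $p$. We have $e\mid j_0$ exactly when $e\leq2$, and
for $i>0$ we have $e\mid j_i$ exactly when $p^{s-i}\equiv1\bmod e$. Let $\phi$ be
the order of $p$ modulo $e$. Then $H^1(G,\TO)$ has dimension $s$ if $e\leq2$, and
$s/\phi-1$ if $e>2$; compare \cite[\S3]{CK}.

\end{document}
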